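\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par}

\begin{document}

\begin{center}
{\LARGE\bf Invariant varieties of Hamiltonian derivations\\[2mm]
and the Bernstein--Lunts conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
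Let $P$ be a form of degree at least $3$ on the symplectic space $\C^{2n}$,
where $n\geqslant2$. Bernstein and Lunts conjectured in 1988 that, for generic
$P$, the hypersurface $P=0$ contains no smaller homogeneous involutive variety.
The conjecture was known in degrees at least $4$, and for cubics when $n=2$.
We prove it in all cases, by a criterion which also applies over the rational
numbers. In every degree and every dimension we write down a form with integer
coefficients and at most $3n+3$ monomials that satisfies the criterion, and we
show that almost all integer forms do. For these forms we determine all
invariant subvarieties of the Hamiltonian derivation: outside finitely many
lines, each trajectory is Zariski dense in its level set. Every element of the
Weyl algebra with such a principal symbol generates a maximal left ideal.
\end{abstract}

\section*{Introduction}

We fix integers $n\geqslant2$ and $s\geqslant2$, and we put $N=2n$ and $m=n-1$.
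The ring $\C[X]=\C[x_0,\dots,x_{N-1}]$ carries the Poisson bracket
$$
\{F,H\}=\sum_{i=0}^{n-1}\left(\frac{\partial F}{\partial x_i}
\frac{\partial H}{\partial x_{i+n}}-\frac{\partial F}{\partial x_{i+n}}
\frac{\partial H}{\partial x_i}\right).
$$
The {\it Hamiltonian derivation} of a polynomial $H$ is given by
$\delta_H(F)=\{F,H\}$. The letter $P$ always stands for a form of degree $s+1$,
and we write $\delta$ for $\delta_P$.

A Zariski closed subset of $\C^N$ is {\it invariant} for a derivation if the
derivation preserves its ideal. It is {\it involutive} if its ideal is closed
under the bracket; all its components then have dimension at least $n$. Every
hypersurface is involutive. The cone $P=0$ is called {\it minimal involutive}
if it contains no other nonempty involutive cone. Involutive subsets of this
cone are invariant for $\delta$, so minimality can be established by finding
the invariant varieties of $\delta$.

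\smallskip

The question comes from the Weyl algebra $A_n(\C)$. Stafford \cite{Sta} found
the first simple modules over this algebra which are not holonomic. Bernstein
and Lunts \cite{BL} explained their existence geometrically: an operator
generates a maximal left ideal as soon as its principal symbol is irreducible
and defines a minimal involutive cone. They proposed the following statement
(see also the recent survey \cite[Section 5]{Bel}). In it, {\it generic} means
outside a countable union of proper subvarieties of the space of forms.

\medskip

\noindent{\bf Conjecture.} {\it If $n\geqslant2$ and $P$ is a generic form of
degree at least $3$ in $2n$ variables, then the cone $P=0$ is minimal
involutive.}

\medskip

Bernstein and Lunts proved this for $n=2$ and $\deg P\geqslant4$, and Lunts
\cite{Lun} proved it for all $n$ and $\deg P\geqslant4$. The case $n=2$,
$\deg P=3$ is due to McCune (see \cite{AC}). This left the cubic forms in six or
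more variables. Moreover, a theorem on generic forms says nothing about any
given form with rational coefficients. Almeida and Coutinho \cite{AC} obtained
an explicit rational cubic for $n=2$ with the help of a computer. We know of no
earlier explicit example with $n\geqslant3$. A second conjecture of \cite{BL},
on operators of order one, was proved by Coutinho \cite{Cou11} in dimension
three and by Pereira \cite{Per} in general; we do not deal with it.

\smallskip

We introduce three conditions on $P$ (Definition~\ref{Adm}), which concern the
singular points of the projective foliation defined by $\delta$ and the Galois
action on their eigenvalues. A form that satisfies them is called
{\it admissible}. For an admissible form, the irreducible invariant varieties
are the origin, $(s^N-1)/(s-1)$ lines, the level sets of $P$, and $\C^N$
(Theorem~\ref{Affine}). Hence the cone $P=0$ is minimal involutive
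(Corollary~\ref{Invol}), and all operators with symbol $P$ generate maximal left
ideals (Corollary~\ref{Weyl}). For all $n$ and $s$ we give an explicit
admissible form with integer coefficients (Theorem~\ref{Explicit}). We then show
that generic forms, and almost all integer forms, are admissible
(Theorem~\ref{Generic}). This proves the conjecture (Corollary~\ref{Conj}).
The results over $\Q$ go beyond the theorem of Lunts also in degrees at least
$4$. We do not use the previously known cases.

\smallskip

Several of our tools have a history in this subject. The study of $\delta$ at
the singular points of its foliation goes back to \cite{BL} and \cite{Lun}.
Residue formulas are used to exclude invariant curves in \cite{LNS}. Bott's
vanishing argument and the transitivity of monodromy on eigendirections appear
in \cite{CP}, and Galois conjugacy of singular points is used for plane
foliations in \cite{Cou07}. The main point here is that a smallest invariant
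subvariety of the projective hypersurface $P=0$ can only be a curve, a surface
or a divisor, and that the Euler--Jacobi formula excludes each of the three.

\section{Notation and preliminary facts}\label{SecPre}

Put $f_i=\delta(x_i)$. The map $f=(f_0,\dots,f_{N-1}):\C^N\to\C^N$ is
homogeneous of degree $s$. With
$\omega(u,w)=\sum_{i=0}^{n-1}(u_iw_{i+n}-u_{i+n}w_i)$ we have
\begin{equation}\label{ham}
\dd P_x(w)=\omega(f(x),w).
\end{equation}
The local flow of the vector field $f$ preserves $P$ and $\omega$. Let
$Y\subset\PP^{N-1}$ be the hypersurface $P=0$; its dimension is $2m$. We call
$P$ {\it nonsingular} if $f(x)\neq0$ for all $x\neq0$. In this case $Y$ is
smooth and $P$ is irreducible.

A closed set is invariant for a derivation exactly when the local flow preserves
it. So intersections, irreducible components and singular loci of invariant sets
are invariant. The zero set of any ideal preserved by the derivation is also
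invariant. A closed subset of $\PP^{N-1}$ will be called invariant if the cone
over it is invariant for $\delta$.

On homogeneous rational functions of degree zero, $\delta$ defines a section
$\vartheta$ of $T_{\PP^{N-1}}\otimes\OO(s-1)$, which is tangent to every
invariant subvariety. If $\ell$ is a linear form, then in the chart $\ell\neq0$
this section is represented by the derivation
$$
D_\ell=\ell^{1-s}\delta .
$$
We denote the zero set of $\vartheta$ by $\Sigma$. It is defined by the forms
$x_if_j-x_jf_i$, of degree $s+1$, and it consists of the invariant points of
$\PP^{N-1}$. The following lemma is known (compare \cite{Lun}, \cite{CP}).

\begin{lem}\label{Meet}
Every nonempty invariant closed subset of $\PP^{N-1}$ meets $\Sigma$.
\end{lem}

\begin{proof}
Let $Z$ be a minimal nonempty invariant closed subset of the given set. It is
irreducible and smooth. Suppose that $e=\dim Z>0$. By minimality
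$Z\cap\Sigma=\emptyset$, so contraction with $\vartheta$ is a surjection
$\Omega^1_Z\to\OO_Z(s-1)$. Its kernel $\mathcal K$ is locally free of rank
$e-1$. The hyperplane class in $H^1(Z,\Omega_Z^1)$ is given by the cocycle
$\dd\log(x_i/x_j)$, whose image $f_i/x_i-f_j/x_j$ is a coboundary. Hence this
class comes from $H^1(Z,\mathcal K)$, and its $e$-th power comes from
$H^e(Z,\bigwedge^e\mathcal K)=0$. This contradicts $\deg Z>0$. So $Z$ is an
invariant point.
\end{proof}

We recall the theorems of B\'ezout, Euler--Jacobi and Max Noether
(see \cite[Chapter~5]{GH}). Part (3) expresses the fact that the homogenized
equations of a reduced complete intersection generate its ideal.

\begin{thm}\label{EJ}
Let $g_0,\dots,g_{N-1}\in\C[X]$ have degree $s$, and assume that their leading
forms vanish simultaneously only at the origin.

$(1)$ The $g_i$ have $s^N$ common zeros, counted with multiplicities.

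\noindent Assume that all these zeros are simple, and let $J$ be the Jacobian
determinant.

$(2)$ If $\deg B<N(s-1)$, then the sum of $B/J$ over the zeros is $0$.

$(3)$ A polynomial $F$ that vanishes at all the zeros can be written as
$\sum B_ig_i$, where each $B_i$ is zero or has degree at most $\deg F-s$.
\end{thm}

We need the Baum--Bott formula only on surfaces.

\begin{thm}[\cite{BB}]\label{BaumBott}
Let $M$ be a smooth projective surface and $\mathcal L$ a line bundle on $M$.
Suppose that a section of $T_M\otimes\mathcal L$ has an invertible linear part
$L_y$ at each of its zeros $y$. Then
$$
\big(c_1(T_M)+c_1(\mathcal L)\big)^2=\sum_y\frac{(\tr L_y)^2}{\det L_y}.
$$
\end{thm}

\section{Darboux points and their exponents}\label{SecDar}

In this section $P$ is nonsingular. A {\it Darboux point} is a vector $a\neq0$
with $f(a)=a$. Let $S$ be the set of Darboux points. The origin is a simple
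zero of $x-f(x)$, so Theorem~\ref{EJ}(1) gives $1\leqslant|S|\leqslant s^N-1$.
The map $a\mapsto[a]$ sends $S$ onto $\Sigma$, and each fibre has $s-1$
elements. We call $\C a$ a {\it Darboux line}. By (\ref{ham}) we have
$(s+1)P(a)=\omega(a,a)=0$. Thus $\Sigma\subset Y$, and the tangent space of $Y$
at $[a]$ is $a^\perp/\C a$, where $\perp$ refers to $\omega$.

Let $A_x$ be the Jacobian matrix of $f$ at $x$.

\begin{lem}\label{Spec}
Let $a\in S$. Then $A_a$ preserves $\C a$ and $a^\perp$. It acts as $s$ on
$\C a$ and as $-s$ on $\C^N/a^\perp$. Its characteristic polynomial $\chi_a(t)$
on $a^\perp/\C a$ is even, of degree $2m$. If $\ell(a)=1$, then the linear part
of $D_\ell$ at $[a]$ is the endomorphism of $\C^N/\C a$ induced by $A_a-I$.
\end{lem}

\begin{proof}
By (\ref{ham}), $\omega(A_au,w)$ is the Hessian form of $P$ at $a$. It is
symmetric, so
\begin{equation}\label{sp}
\omega(A_au,w)+\omega(u,A_aw)=0 .
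\end{equation}
Euler's formula gives $A_aa=sa$, and hence $\omega(a,A_aw)=-s\,\omega(a,w)$.
The form $\omega$ is nondegenerate on $a^\perp/\C a$, so (\ref{sp}) shows that
$\chi_a$ is even. Finally, on the hyperplane $\ell=1$ the derivation $D_\ell$
is the vector field $f(x)-\ell(f(x))\,x$. Its derivative at $a$, taken modulo
$\C a$, is $A_a-I$.
\end{proof}

The roots of $\chi_a$ will be called the {\it exponents} at $a$. They depend
only on $[a]$, because $A_x$ is homogeneous of degree $s-1$.

\begin{prop}\label{Sum}
Assume that $|S|=s^N-1$. Then $1$ is not an exponent, and the sum
$$
\tau=\sum_{[a]\in\Sigma}\ \sum_{\chi_a(\lambda)=0}\frac1{1-\lambda},
$$
taken with multiplicities, is a rational number smaller than
$2|\Sigma|/(s^2-1)$.
\end{prop}

\begin{proof}
All zeros of $x-f(x)$ are simple, so $I-A_a$ is invertible for $a\in S$. The
trace of the adjugate of $I-A_x$ has degree at most $(N-1)(s-1)$. By
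Theorem~\ref{EJ}(2), the sum of $\tr(I-A_x)^{-1}$ over $S\cup\{0\}$ is zero.
Since $A_0=0$, this reads
$$
N+|S|\left(\frac1{1-s}+\frac1{1+s}\right)+(s-1)\tau=0 .
$$
Therefore $\tau=2|\Sigma|/(s^2-1)-N/(s-1)$.
\end{proof}

\begin{lem}\label{CB}
Assume that $|S|=s^N-1$.

$(1)$ If a form of degree $s-1$ takes a constant value $c$ on $S$, then $c=0$.

$(2)$ No nonzero quadratic form vanishes on $S$.
\end{lem}

\begin{proof}
(1) If $L$ is such a form, apply Theorem~\ref{EJ}(2) to $B=L-c$. Only the origin
contributes to the sum, and it contributes $-c$.

(2) By Theorem~\ref{EJ}(3), such a form equals $\sum b_i(x_i-f_i)$ with
$b_i\in\C$. Its linear part is zero, so all $b_i$ vanish.
\end{proof}

We can now state our criterion.

\begin{defn}\label{Adm}
Let $K$ be a subfield of $\C$. A nonsingular form $P\in K[X]$ is
{\em admissible over $K$} if the following conditions hold.

{\rm(A1)} $|S|=s^N-1$, and $\Aut(\C/K)$ acts transitively on $S$.

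{\rm(A2)} For $a\in S$, the polynomial $\chi_a$ is irreducible over $K(a)$. If
$n\geqslant3$ and $\lambda$ is an exponent at $a$, then
$\chi_a(t)/(t^2-\lambda^2)$ is irreducible over $K(a,\lambda)$.

{\rm(A3)} For $a\in S$, the plane $\Pi_a=\ker(A_a^2-s^2I)$ is not invariant.

\noindent We call $P$ {\em admissible} if it is admissible over some $K$.
\end{defn}

By (A2), the exponents at $a$ are $2m$ distinct numbers
$\pm\lambda_1,\dots,\pm\lambda_m$, none of them rational. In particular
$\Pi_a$ is indeed a plane. The first two conditions say that $\Aut(\C/K)$ is
transitive on the pairs $(a,\lambda)$, and that the stabilizer of a pair is
transitive on the exponents at $a$ other than $\pm\lambda$. When (A1) holds, it
suffices to check each remaining requirement for one $a$ and one $\lambda$.

\begin{lem}\label{Indep}
If $P$ is admissible, then $1,\lambda_1,\dots,\lambda_m$ are linearly
independent over $\Q$.
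\end{lem}

\begin{proof}
Suppose that $c_0+\sum c_j\lambda_j=0$ with $c_j\in\Q$. Fix $i$, and average
this relation over the Galois group of $\chi_a$ over $K(a,\lambda_i)$. For
$j\neq i$, the orbit of $\lambda_j$ consists of all exponents other than
$\pm\lambda_i$, so its sum is zero. We get $c_0+c_i\lambda_i=0$, and hence
$c_i=c_0=0$.
\end{proof}

\section{The derivation $\delta$ near a Darboux point}\label{SecLoc}

In Sections \ref{SecLoc}--\ref{SecAff} the form $P$ is admissible over $K$.

Fix $a\in S$ and a linear form $\ell$ with $\ell(a)=1$. Let $R$ be the completed
local ring of $Y$ at $[a]$, with maximal ideal $\mm$. The linear part of
$D_\ell$ on $R$ has the distinct eigenvalues $\lambda-1$, where $\lambda$ runs
through the exponents. By Lemma~\ref{Indep}, none of them is a sum of two or
more of them, repetitions allowed: compare the coefficients of $1$. So there are
no resonances, and Poincar\'e's formal linearization theorem
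\cite[Section 4]{IY} provides coordinates $u_\lambda$ such that
$$
R=\C[[u_{\pm\lambda_1},\dots,u_{\pm\lambda_m}]],\qquad
D_\ell(u_\lambda)=(\lambda-1)u_\lambda .
$$
Put $z_i=u_{\lambda_i}u_{-\lambda_i}$, so that $D_\ell(z_i)=-2z_i$. Let
$\pp_\lambda$ be the ideal of the $u_\lambda$-axis, generated by the $u_\mu$
with $\mu\neq\lambda$.

As usual for a diagonal derivation (compare \cite[Section 2]{MN}), the integer
relations among the eigenvalues determine the eigenvectors.

\begin{lem}\label{Eigen}
Every ideal of $R$ preserved by $D_\ell$ is generated by elements
$U\cdot G(z_1,\dots,z_m)$, where $U$ is a monomial in the $u_\lambda$ and $G$ is
a homogeneous polynomial.
\end{lem}

\begin{proof}
The monomial $\prod u_{\lambda_i}^{\alpha_i}u_{-\lambda_i}^{\beta_i}$ has the
eigenvalue $\sum(\alpha_i-\beta_i)\lambda_i-\sum(\alpha_i+\beta_i)$. By
Lemma~\ref{Indep}, this number determines the total degree and all the
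differences $\alpha_i-\beta_i$. Hence each eigenvector has the stated form.

Let $I$ be an ideal preserved by $D_\ell$, and let $F\in I$. The derivation is
diagonalizable on each finite-dimensional space $R/\mm^j$. So every
eigencomponent of $F$ lies in $\bigcap_j(I+\mm^j)=I$. These components have sum
$F$, and ideals of $R$ are closed. Hence $I$ is generated by eigenvectors.
\end{proof}

Let $Z\subset Y$ be an irreducible invariant variety of dimension
$e\geqslant1$ passing through $[a]$, and let $I$ be the ideal of $Z$ in $R$. A
{\it branch} of $Z$ at $a$ is a minimal prime over $I$. We use the standard
properties of completions of local rings of varieties
\cite[Sections 31--32]{Mat}. The ideal $I$ is radical, and all branches have
dimension $e$. If $Z$ has only isolated singularities, then $R/I$ is regular at
every nonmaximal prime.

Each branch $\bb$ is preserved by $D_\ell$. Indeed, choose $c\notin\bb$ in all
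other branches. If $F\in\bb$, then $cF\in I$, so
$cD_\ell(F)+FD_\ell(c)\in\bb$, and $D_\ell(F)\in\bb$. We put
$$
E(\bb)=\{\lambda;\ u_\lambda\notin\bb\}.
$$
This set is nonempty, because $e\geqslant1$.

\begin{lem}\label{Axes}
We have $\lambda\in E(\bb)$ if and only if $\bb\subset\pp_\lambda$.
Consequently, the Zariski tangent space of the branch is the sum of the
eigenlines of $A_a$ in $a^\perp/\C a$ with eigenvalues in $E(\bb)$.
\end{lem}

\begin{proof}
If $\bb\subset\pp_\lambda$, then $u_\lambda\notin\bb$. Otherwise some generator
$UG(z)$ of $\bb$ is outside $\pp_\lambda$. All $z_i$ lie in $\pp_\lambda$, so
$G$ is constant and $U$ is a power of $u_\lambda$. As $\bb$ is prime,
$u_\lambda\in\bb$. Thus the branch contains the axes indexed by $E(\bb)$ and is
contained in their span.
\end{proof}

In particular, $E(\bb)$ does not depend on the choice of $\ell$ or of the
coordinates.

\begin{prop}\label{Branch}
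Assume that $Z\neq Y$ and that $Z$ has only isolated singularities. Let $\bb$ be
a branch of $Z$ at $a$.

$(1)$ If $E(\bb)=\{\lambda\}$, then $e=1$ and the branch is the
$u_\lambda$-axis.

$(2)$ If $E(\bb)=\{\lambda,-\lambda\}$, then $e=2$, $m\geqslant2$, and the
branch is the $(u_\lambda,u_{-\lambda})$-plane.

$(3)$ If $E(\bb)$ contains all exponents, then $e=2m-1$, and $\bb$ is generated
by a linear form in $z_1,\dots,z_m$.
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{Axes}. In case (2), the image of $\bb$ in
$\C[[u_\lambda,u_{-\lambda}]]$ is a prime contained in both $(u_\lambda)$ and
$(u_{-\lambda})$, so it is zero. Then $e=2$, and $Z\neq Y$ gives $m\geqslant2$.

In case (3), $\bb$ contains no monomial. By Lemma~\ref{Eigen}, it is generated
by forms $G(z)$ of positive degree. Put $\pp=\pp_{\lambda_1}$. Then
$$
\bb\subset(z_1,\dots,z_m)\subset(u_{-\lambda_1})+\pp^2 .
$$
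The ring $R_\pp$ is regular of dimension $2m-1$, so the embedding dimension of
$(R/\bb)_\pp$ is at least $2m-2$. On the other hand, $(R/I)_\pp$ is regular,
hence a domain. So it equals $(R/\bb)_\pp$, which has dimension $e-1$. This
gives $e\geqslant2m-1$, and equality holds because $Z\neq Y$.

Now $\bb$ is a prime of height one in a factorial local ring, so one of its
generators $G(z)$ generates it. Regularity of $(R/\bb)_\pp$ gives
$G(z)\notin\pp^2$. Therefore $\deg G=1$.
\end{proof}

\section{Invariant subvarieties of $Y$}\label{SecY}

This section contains the main argument. It does not use condition (A3).

\begin{thm}\label{Main}
If $P$ is admissible, then the only irreducible invariant subvarieties of $Y$
are $Y$ and the points of $\Sigma$.
\end{thm}

Suppose that this is false. Let $\mathcal M$ be the set of minimal elements among
the irreducible invariant subvarieties of $Y$ of positive dimension. Then
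$\mathcal M\neq\emptyset$ and $Y\notin\mathcal M$. A proper invariant closed
subset of a member of $\mathcal M$ is finite, so it lies in $\Sigma$. Hence each
member is smooth outside $\Sigma$, and two distinct members meet only in
$\Sigma$. Each member meets $\Sigma$, by Lemma~\ref{Meet}. In the four steps
below, a branch means a branch of a member of $\mathcal M$.

\step{1}{For each $a\in S$ and each exponent $\lambda$ at $a$, there is exactly
one member of $\mathcal M$, and exactly one of its branches $\bb$ at $a$, with
$\lambda\in E(\bb)$. The set $\mathcal M$ is finite, and all branches belong to
one and the same case of Proposition~\ref{Branch}.}

\begin{proof}
Suppose that two branches at $a$ share the exponent $\lambda$. By
Lemma~\ref{Axes}, both are contained in $\pp_\lambda$. They cannot come from
distinct members, since the sum of the ideals of these members in $R$ is
$\mm$-primary. If they come from one member, with ideal $I$, then they are
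equal, since $(R/I)_{\pp_\lambda}$ is a domain. This proves uniqueness.

The group $\Aut(\C/K)$ acts on the coefficients of polynomials and commutes with
$\delta$. So it permutes the members of $\mathcal M$ and their branches. The
description of $E(\bb)$ by the tangent space shows that
$E(\gamma\bb)=\gamma E(\bb)$ for every $\gamma$ in this group. There is at least
one branch, and the group is transitive on the pairs $(a,\lambda)$. This proves
existence. It also shows that $\mathcal M$ is finite and that all the sets
$E(\bb)$ have the same size. They partition the exponents at $a$, so this size
divides $2m$.

Let $\lambda\in E(\bb)$. By uniqueness, the stabilizer of $(a,\lambda)$
preserves $E(\bb)$. If $E(\bb)$ contains an exponent other than $\pm\lambda$,
then $m\geqslant2$, and by (A2) it contains all $2m-2$ such exponents. Its size
is then a divisor of $2m$ not smaller than $2m-1$, so it is $2m$.
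\end{proof}

\step{2}{Case $(1)$ of Proposition~\ref{Branch} does not occur.}

\begin{proof}
In this case each $Z\in\mathcal M$ is a curve. Let $\widetilde Z$ be its
normalization, and let $\Sigma_Z\subset\widetilde Z$ be the preimage of
$\Sigma$. A point $y\in\Sigma_Z$ corresponds to a smooth branch, with one
exponent $\lambda_y$.

Choose a linear form $\ell$ that has no zero on $\Sigma$. Consider the rational
$1$-form on $\widetilde Z$ given by
$$
\eta=\frac{\delta(\ell)}{\ell}\cdot\frac{\dd t}{\delta(t)} .
$$
It does not depend on the choice of the nonconstant rational function $t$. To
find the residue at a point $y$, we take for $t$ a local parameter at $y$.

If $y\notin\Sigma_Z$, choose a linear form $\ell'$ that does not vanish at $y$.
Then $D_{\ell'}(t)$ is a unit at $y$, so $\eta-\dd\log(\ell/\ell')$ is regular
there. The residue is the order of vanishing of $\ell$ at $y$. If
$y\in\Sigma_Z$ lies over $[a]$, we rescale $\ell$ so that $\ell(a)=1$, which
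does not change $\eta$. Then $\delta(\ell)/\ell^s$ has the value $1$ at $y$, and
$D_\ell(t)=(\lambda_y-1)t+\cdots$. So the residue is $1/(\lambda_y-1)$. The
residue theorem gives
$$
\deg Z=\sum_{y\in\Sigma_Z}\frac1{1-\lambda_y}.
$$

One of the forms $x_if_j-x_jf_i$ does not vanish identically on $Z$. It vanishes
on $\Sigma_Z$, so $|\Sigma_Z|\leqslant(s+1)\deg Z$. We add these inequalities
over $\mathcal M$. By Step 1 and Proposition~\ref{Sum},
$$
2m|\Sigma|\leqslant(s+1)\tau<\frac{2|\Sigma|}{s-1}\leqslant2|\Sigma| .
$$
This is impossible, since $m\geqslant1$.
\end{proof}

\step{3}{Case $(2)$ of Proposition~\ref{Branch} does not occur.}

\begin{proof}
Now $m\geqslant2$, and each $Z\in\mathcal M$ is a surface all of whose branches
are smooth. So its normalization $\widetilde Z$ is smooth, and the map
$\widetilde Z\to\PP^{N-1}$ is an immersion. Let $h$ be the hyperplane class on
$\widetilde Z$, and define $\Sigma_Z$ as before. Each $y\in\Sigma_Z$ carries a
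pair of exponents $\pm\lambda_y$.

The tangent spaces of the cone over $Z$ give a subbundle
$\mathcal T\subset\OO^N$ of rank $3$ on $\widetilde Z$. It contains the
tautological bundle $\OO(-1)$, and
$\mathcal T/\OO(-1)=T_{\widetilde Z}(-1)$. The vector field $f$ is tangent to
the cone and has no zero outside the origin. So it defines a second line
subbundle $\OO(-s)\subset\mathcal T$. Put $\mathcal Q=\mathcal T/\OO(-s)$. As
$P$ vanishes on the cone, (\ref{ham}) shows that $\omega$ induces an alternating
form on the rank two bundle $\mathcal Q$.

We claim that this form is everywhere nondegenerate. At $y\in\Sigma_Z$ the fibre
of $\mathcal Q$ is the sum of the eigenlines for $\lambda_y$ and $-\lambda_y$ in
$a^\perp/\C a$. By (\ref{sp}), the first of these lines is orthogonal to every
eigenline except the second, so the two pair nontrivially. Hence the degeneracy
locus maps to a closed subset of $Z$ disjoint from $\Sigma$. This subset is
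invariant, because the flow preserves $\omega$ and the cone over $Z$. By
Lemma~\ref{Meet}, it is empty.

It follows that $c_1(\mathcal Q)=0$, and so
$$
c_1(\mathcal T)=-sh,\qquad c_2(\mathcal T)=c_2(\mathcal Q),\qquad
c_1(T_{\widetilde Z})=(3-s)h .
$$
The section $\vartheta$ of $T_{\widetilde Z}(s-1)$ vanishes exactly on
$\Sigma_Z$, and its linear part at $y$ has the eigenvalues $-1\pm\lambda_y$.
Theorem~\ref{BaumBott} gives $(2h)^2=\sum_y4/(1-\lambda_y^2)$, that is,
\begin{equation}\label{degS}
h^2=\frac12\sum_{y\in\Sigma_Z}
\left(\frac1{1-\lambda_y}+\frac1{1+\lambda_y}\right).
\end{equation}

The map $\OO(-1)\to\mathcal Q$ vanishes where $x\in\C f(x)$, that is, exactly on
the finite set $\Sigma_Z$. Therefore
$$
|\Sigma_Z|\leqslant c_2(\mathcal Q(1))=c_2(\mathcal T)+h^2 .
$$
The bundle $\OO^N/\mathcal T$ is globally generated, so its second Chern number
$c_1(\mathcal T)^2-c_2(\mathcal T)$ is nonnegative. Thus
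$c_2(\mathcal T)\leqslant s^2h^2$, and $|\Sigma_Z|\leqslant(s^2+1)h^2$. We add
over $\mathcal M$, using (\ref{degS}), Step 1 and Proposition~\ref{Sum}:
$$
m|\Sigma|\leqslant(s^2+1)\frac\tau2<\frac{s^2+1}{s^2-1}\,|\Sigma|
\leqslant\frac53|\Sigma| .
$$
This contradicts $m\geqslant2$.
\end{proof}

\step{4}{Case $(3)$ of Proposition~\ref{Branch} does not occur.}

\begin{proof}
For $m=1$ this is case (2), so let $m\geqslant2$. Then $Y$ is a smooth
hypersurface of dimension at least $4$. By the Grothendieck--Lefschetz theorem
\cite[Chapter IV, Section 3]{Har}, every effective divisor on $Y$ is cut out by
a form. Let $F$ be a form that cuts out the reduced divisor
$\sum_{Z\in\mathcal M}Z$, and let $j=\deg F$. The ideal $(P,F)$ is the ideal of
this divisor, which is invariant. So
$$
\delta(F)\equiv LF\pmod P
$$
for some form $L$ of degree $s-1$, possibly zero.

Let $a\in S$ and $\ell(a)=1$. On $Y$ we have
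$$
\frac{D_\ell(F/\ell^j)}{F/\ell^j}
=\frac{L}{\ell^{s-1}}-j\,\frac{\delta(\ell)}{\ell^s},
$$
and the value of this function at $[a]$ is $L(a)-j$. By Step 1, there is exactly
one branch at $a$. By Proposition~\ref{Branch}(3), $F/\ell^j$ is therefore a
unit of $R$ times a linear form in the $z_i$. Since $D_\ell(z_i)=-2z_i$ and
$D_\ell(R)\subset\mm$, the same value is $-2$.

Thus $L(a)=j-2$ for all $a\in S$, and Lemma~\ref{CB}(1) gives $j=2$. So $F$ is a
nonzero quadratic form vanishing on $S$, contrary to Lemma~\ref{CB}(2).
\end{proof}

Steps 2--4 exclude all the cases left by Step 1, and Theorem~\ref{Main} is
proved. \hfill$\square$

\section{Affine invariant varieties and constants}\label{SecAff}

We first pass from $Y$ to the whole projective space.

\begin{prop}\label{Proj}
The irreducible invariant subvarieties of $\PP^{N-1}$ are the points of
$\Sigma$, the hypersurface $Y$, and $\PP^{N-1}$.
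\end{prop}

\begin{proof}
Suppose that $Z$ is another one. Then $\dim Z\geqslant1$, and $Z\not\subset Y$
by Theorem~\ref{Main}. The set $Z\cap Y$ is a proper invariant subset of $Y$, so
it is finite and equals $Z\cap\Sigma$. Hence $Z$ is a curve, smooth outside
$\Sigma$.

Let $y$ be a point of the normalization $\widetilde Z$ lying over $[a]$, where
$a\in S$. Let $t$ be a local parameter at $y$, and let $\ell(a)=1$. In
characteristic zero a derivation of an affine domain preserves its integral
closure \cite{Sei}, so $D_\ell$ acts on $\C[[t]]$. The function
$P/\ell^{s+1}$ vanishes at $y$ to some order $j\geqslant1$. Its logarithmic
derivative $-(s+1)\delta(\ell)/\ell^s$ is regular at $y$, with the value
$-(s+1)$. It follows that
$$
D_\ell(t)=\mu t+\cdots,\qquad\mbox{where}\quad j\mu=-(s+1).
$$
So all eigenvalues of $D_\ell$ on the spaces $\C[[t]]/(t^i)$ are rational.

Let $B\subset\C[[t]]$ be the completed local ring of the corresponding branch of
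$Z$. Its cotangent space is a subquotient of some $\C[[t]]/(t^i)$. It is also a
quotient of the cotangent space of $\PP^{N-1}$ at $[a]$. By Lemma~\ref{Spec},
the only rational eigenvalue on the latter space is $-s-1$, and it is simple.
Hence the cotangent space of $B$ has dimension one. So $B=\C[[t]]$,
$\mu=-s-1$ and $j=1$, and the branch is tangent to the line $\PP(\Pi_a)$.

There are thus exactly $(s+1)\deg Z$ such points $y$. They are the zeros of the
section $\vartheta$ of $T_{\widetilde Z}(s-1)$, and they are simple. If $g$ is
the genus of $\widetilde Z$, we get
$$
2-2g+(s-1)\deg Z=(s+1)\deg Z .
$$
This forces $\deg Z=1$. Then $Z=\PP(\Pi_a)$, which contradicts (A3).
\end{proof}

In the next theorem neither the Hamiltonian nor the subvarieties have to be
homogeneous.

\begin{thm}\label{Affine}
Let $H\in\C[X]$ be a polynomial whose leading form $P$ is admissible.

$(1)$ The irreducible $\delta_H$-invariant varieties of dimension at least $2$
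are the level sets $H=c$, where $c\in\C$, and $\C^N$.

$(2)$ If $H=P$, then the other irreducible invariant varieties are the origin
and the $(s^N-1)/(s-1)$ Darboux lines. Every trajectory outside these lines is
Zariski dense in its level set.

$(3)$ The ring of constants of $\delta_H$ is $\C[H]$, and its field of constants
is $\C(H)$.
\end{thm}

\begin{proof}
(1) The level sets are invariant, and they are irreducible because $P$ is. Let
$V$ be an irreducible invariant variety of dimension $e$. Let $I^+$ be the ideal
spanned by the leading forms $F^+$ of the polynomials $F$ that vanish on $V$.
For such an $F$, the form $\delta(F^+)$ is either zero or the leading form of
$\delta_H(F)$. So $\delta$ preserves $I^+$. The zero set of $I^+$ is a cone of
dimension $e$, and Proposition~\ref{Proj} gives
$$
e\in\{0,1,N-1,N\}.
$$
In particular, no irreducible invariant variety has dimension $N-2$. Now let
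$e=N-1$. If $H$ were nonconstant on $V$, then a component of a nonempty fibre of
$H|_V$ would be invariant of dimension $N-2$. So $V$ is a level set.

(2) An invariant point is a zero of $f$, so it is the origin. Let $V$ be an
irreducible invariant curve. Homotheties multiply $\delta$ by constants, so the
closure of $\C^*\cdot V$ is an irreducible invariant cone. Its dimension is at
most $2<N-1$, so it is a Darboux line by Proposition~\ref{Proj}, and it equals
$V$. The last assertion follows, because the closure of a trajectory is
irreducible, invariant, and contained in a level set.

(3) Suppose that $\delta_H(F/G)=0$, where $F,G$ are nonzero and coprime. Then
$F$ divides $\delta_H(F)$ and $G$ divides $\delta_H(G)$. By (1), every
irreducible factor of $F$ or $G$ is a scalar multiple of some $H-c$.
\end{proof}

An involutive subset of $H=c$ is $\delta_H$-invariant, and its components have
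dimension at least $n\geqslant2$. This gives:

\begin{cor}\label{Invol}
If the leading form of $H$ is admissible, then no level set of $H$ has a proper
nonempty involutive closed subset. In particular, an admissible form defines a
minimal involutive cone.
\end{cor}

We give $A_n(\C)$ the Bernstein filtration, in which all $2n$ generators have
degree one. The graded algebra is $\C[X]$, and the commutator induces the
Poisson bracket. The next deduction is that of \cite{BL}.

\begin{cor}\label{Weyl}
Let $D\in A_n(\C)$ have an admissible principal symbol $P$. Then $A_n(\C)D$ is a
maximal left ideal. The module $A_n(\C)/A_n(\C)D$ is simple, of Gelfand--Kirillov
dimension $2n-1$.
\end{cor}

\begin{proof}
Let $J$ be a proper left ideal containing $D$. It is closed under commutators
with $D$, so $\delta$ preserves $\operatorname{gr}J$. The zero set of
$\operatorname{gr}J$ is thus an invariant subset of the cone $P=0$. By
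Bernstein's inequality \cite[Chapter 9]{Cou95}, its dimension is at least $n$.
By Theorem~\ref{Affine}, it is the whole cone. As $P$ is irreducible,
$\operatorname{gr}J=(P)=\operatorname{gr}(A_n(\C)D)$, and so $J=A_n(\C)D$. The
graded module of the quotient is $\C[X]/(P)$, of dimension $2n-1$.
\end{proof}

\section{Explicit forms and generic forms}\label{SecEx}

It remains to produce admissible forms. Condition (A1) will come from a
criterion of Eisenstein type, modelled on the cyclic derivation
$x_i\mapsto x_{i+1}^s$ of Jouanolou \cite{Jou}.

\begin{lem}\label{Eis}
Let $P\in\Z[X]$ and let $p$ be a prime. Assume that
$$
f_i\equiv b_ix_{i+1}^s\pmod p\quad(0\leqslant i\leqslant N-2),\qquad
f_{N-1}\equiv0\pmod p,
$$
where the integers $b_i$ are prime to $p$. Assume also that $p^2$ does not
divide the coefficient of $x_0^s$ in $f_{N-1}$. Then $P$ is nonsingular and
satisfies {\rm(A1)} over $\Q$.
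\end{lem}

\begin{proof}
Let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. For a nonzero
$a\in\overline\Q^N$ put $w=\min_i v(a_i)$.

Suppose that $f(a)=0$. We may scale $a$ so that $w=0$. The congruences give
$v(a_i)>0$ for $i\geqslant1$. So $v(a_0)=0$, and then $v(f_{N-1}(a))=1$, a
contradiction. Hence $P$ is nonsingular, and $S$ is a nonempty set of at most
$s^N-1$ algebraic points.

Now let $a\in S$. From $a=f(a)$ we get $w\geqslant sw$, so $w\leqslant0$. If
$w=0$, then the congruences show successively that $a_{N-1},\dots,a_0$ have
positive valuation, which is absurd. So $w<0$. Put $\theta=1+sw$. Then
\begin{equation}\label{val}
v(a_i-b_ia_{i+1}^s)\geqslant\theta\qquad\mbox{for}\quad i\leqslant N-2 .
\end{equation}
This gives $s\,v(a_{i+1})\geqslant\min(w,\theta)>sw$. So $a_0$ is the only
coordinate of valuation $w$, and
$$
v(a_{N-1})=v(f_{N-1}(a))=\theta .
$$
If $\theta\geqslant0$, then (\ref{val}) and descending induction give
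$w\geqslant0$. Hence $\theta<0$. Descending induction in (\ref{val}) now gives
$v(a_i)=s^{N-1-i}\theta$ for all $i$. In particular $\theta=1+s^N\theta$, that
is,
$$
v(a_{N-1})=-\frac1{s^N-1}.
$$
Thus $\Q(a)$ has a ramification index, and hence a degree, at least $s^N-1$. So
$a$ has at least $s^N-1$ conjugates, and they exhaust $S$.
\end{proof}

Choose a prime $p$ dividing $s$. Then choose distinct primes $q,r$ which do not
divide $s(s^2-1)$, with $r\nmid4q^2+1$. Both $q$ and $r$ are odd. Define
\begin{align*}
P_0&=\sum_{i=0}^{n-1}x_{i+n}x_{i+1}^s-\sum_{i=n}^{2n-2}x_{i-n}x_{i+1}^s
-p\,x_{n-1}x_0^s,\\
Q&=\sum_{j=1}^{n-2}x_{n+j}x_{j+1}+x_{2n-1}^2+q^2x_{n-1}^2+qr\,x_1^2,\\
P_1&=x_0^sx_n+x_1x_n^s+x_0^{s-1}Q .
\end{align*}
The form $Q$ involves only the $2m$ variables other than $x_0$ and $x_n$.

\begin{lem}\label{Char}
The characteristic polynomial of $\delta_Q$, on the linear forms in these $2m$
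variables, is
$$
g(t)=t^{2m}+4q^2t^{2m-2}+4(-1)^{m-1}qr .
$$
\end{lem}

\begin{proof}
Write $T=\delta_Q$ and $y_j=x_{n+j}$ for $1\leqslant j\leqslant m$, and put
$y_0=0$. Define $c_1,\dots,c_m$ by $\sum c_jx_j^2=q^2x_m^2+qr\,x_1^2$. Then
$$
x_j=T^{j-1}x_1,\qquad 2y_m=T^mx_1,\qquad Ty_j+y_{j-1}=-2c_jx_j
$$
for $1\leqslant j\leqslant m$. So $x_1$ is a cyclic vector for $T$. Apply
$(-T)^{j-1}$ to the last equality and add over $j$. The left side telescopes to
$(-1)^{m-1}T^my_m$, and we obtain
$$
\Big(T^{2m}+4\sum_{j=1}^m(-1)^{m-j}c_jT^{2j-2}\Big)x_1=0 .
$$
The operator in brackets is $g(T)$.
\end{proof}

\begin{thm}\label{Explicit}
The form $q^2r^2P_0+pP_1$ is admissible over $\Q$. The same is true of every
form $P\in\Z[X]$ of degree $s+1$ congruent to it modulo $(pqr)^2$.
\end{thm}

\begin{proof}
Since $p\mid s$, we have $f_i\equiv q^2r^2x_{i+1}^s$ modulo $p$ for
$i\leqslant N-2$, and $f_{N-1}\equiv0$ modulo $p$. The coefficient of $x_0^s$
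in $f_{N-1}=-\partial P/\partial x_{n-1}$ is congruent to $pq^2r^2$ modulo
$p^2$. By Lemma~\ref{Eis}, $P$ is nonsingular and satisfies (A1).

Let $\pi$ be $q$ or $r$, and let $\Z_\pi$ be the ring of $\pi$-adic integers.
Then $P/p\equiv P_1$ modulo $\pi^2$. Let $\mathbf e_0,\dots,\mathbf e_{N-1}$ be
the standard basis, and let $f^{(1)}$ be the vector field of $P_1$. We have
$$
f^{(1)}(\mathbf e_0)=\mathbf e_0,\qquad f^{(1)}(\mathbf e_n)=-\mathbf e_{n+1}.
$$
The Jacobian matrix $A$ of $f^{(1)}$ at $\mathbf e_0$ is block diagonal. It acts
as $s$ on $\mathbf e_0$, as $-s$ on $\mathbf e_n$, and as the linear vector
field of $Q$ on the other coordinates. By Lemma~\ref{Char},
$$
\det(I-A)=(1-s^2)g(1).
$$
We have $g(1)\equiv1$ modulo $q$ and $g(1)\equiv1+4q^2$ modulo $r$, so this
determinant is a unit of $\Z_\pi$. Hensel's lemma gives $b\in\Z_\pi^N$ with
$$
p^{-1}f(b)=b,\qquad b\equiv\mathbf e_0\pmod{\pi^2}.
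$$

Let $F_\pi$ be the maximal unramified extension of $\Q_\pi$. As
$\pi\nmid p(s-1)$, it contains an element $c$ with $pc^{s-1}=1$. Then $a=cb$
satisfies $f(a)=a$. After choosing an embedding of $\overline\Q$ in
$\overline\Q_\pi$, we may regard $a$ as an element of $S$ with
$\Q(a)\subset F_\pi$. The matrix $A_a=p^{-1}A_b$ has entries in $\Z_\pi$ and is
congruent to $A$ modulo $\pi^2$. Dividing the two characteristic polynomials by
$t^2-s^2$, we get
$$
\chi_a\equiv g\pmod{\pi^2}.
$$

Take $\pi=q$. Then $\chi_a$ is an Eisenstein polynomial over $F_q$, so it is
irreducible over $\Q(a)$. Together with (A1), this gives transitivity on the
pairs $(a,\lambda)$.

Take $\pi=r$ and $n\geqslant3$. Then $\chi_a\equiv t^{2m-2}(t^2+4q^2)$ modulo
$r$, and the constant term of $\chi_a$ is not divisible by $r^2$. The two simple
nonzero roots of the reduction lift to roots $\pm\lambda\in F_r$, which are
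units. So $\chi_a(t)/(t^2-\lambda^2)$ is an Eisenstein polynomial over $F_r$,
and it is irreducible over the subfield $\Q(a,\lambda)$. This proves (A2).

Finally, take $\pi=q$ again. Modulo $q$, the characteristic polynomial of $A_a$
is $(t^2-s^2)t^{2m}$, of which $-s$ is a simple root. So $A_a$ has an
eigenvector $w\in\Z_q^N$ for $-s$ with $w\equiv\mathbf e_n$ modulo $q$. The
plane $\Pi_a$ is spanned by $b$ and $w$. The vectors $b$, $w$, $p^{-1}f(w)$
reduce to $\mathbf e_0$, $\mathbf e_n$, $-\mathbf e_{n+1}$, so they are linearly
independent. Hence $f(\Pi_a)\not\subset\Pi_a$, which is (A3).
\end{proof}

For cubics one can take $p=2$, $q=5$, $r=7$ in every dimension.

\begin{exa}
Let $n=3$. The cubic form
\begin{align*}
P={}&1225\,\big(x_3x_1^2+x_4x_2^2+x_5x_3^2-x_0x_4^2-x_1x_5^2-2x_2x_0^2\big)\\
&+2\,\big(x_0^2x_3+x_1x_3^2+x_0x_2x_4+x_0x_5^2+25x_0x_2^2+35x_0x_1^2\big)
\end{align*}
defines a minimal involutive cone in $\C^6$. Every element of $A_3(\C)$ with
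principal symbol $P$ generates a maximal left ideal.
\end{exa}

A single admissible form over $\Q$ is enough to deal with generic forms. Let
$M=\binom{N+s}{s+1}$ be the number of coefficients of $P$.

\begin{thm}\label{Generic}
$(1)$ If the coefficients of $P$ are algebraically independent over $\Q$, then
$P$ is admissible over the field they generate.

$(2)$ Among the $(2B+1)^M$ forms with integer coefficients of absolute value at
most $B$, only $O(B^{M-1/2}\log B)$ fail to be admissible over $\Q$.
\end{thm}

\begin{proof}
Consider the space of forms as an affine space over $\Q$. Over the open set of
nonsingular forms, the equations $f(x)=x$ have no solution at infinity, and the
origin is a simple solution. So the pairs $(P,a)$, where $a$ is a Darboux point
of $P$, form a finite scheme over this open set. Let $U$ be the set of
nonsingular forms such that, at every Darboux point, $\chi_a$ has simple roots,
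$\chi_a(1)\chi_a(s)\neq0$, and $f(\Pi_a)\not\subset\Pi_a$. These conditions
define an open set of pairs $(P,a)$. By finiteness, $U$ is open.

Let $\widetilde U$ be the scheme of tuples $(P,a,\lambda,\mu)$, where $P\in U$,
$a$ is a Darboux point, and $\lambda$, $\mu$ are exponents at $a$ with
$\mu\neq\pm\lambda$. If $n=2$, we omit $\mu$. Then $\widetilde U\to U$ is finite
and \'etale. A form $P\in U(K)$ is admissible over $K$ exactly when
$\Aut(\C/K)$ is transitive on its fibre.

The form of Theorem~\ref{Explicit} lies in $U(\Q)$, and its fibre is a single
closed point of the $\Q$-scheme $\widetilde U$. Every connected component of
$\widetilde U$ maps onto $U$, so there is only one. Being smooth, $\widetilde U$
is irreducible over $\Q$. Hence the generic fibre is the spectrum of a field,
which is assertion (1).

By Hilbert's irreducibility theorem, the rational points of $U$ with a
reducible fibre form a thin set. The complement of $U$ is thin too. By a theorem
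of S.~D.~Cohen, a thin subset of $\Q^M$ contains $O(B^{M-1/2}\log B)$ integer
points with coordinates bounded by $B$ (see \cite[Sections 3.3--3.4]{Ser} for
both theorems). This proves (2).
\end{proof}

The forms whose coefficients are algebraically dependent over $\Q$ lie in a
countable union of hypersurfaces. So Theorem~\ref{Generic} and
Corollaries~\ref{Invol} and~\ref{Weyl} give the conjecture of Bernstein and
Lunts.

\begin{cor}\label{Conj}
Let $n\geqslant2$, and let $P$ be a generic form of degree at least $3$ in $2n$
variables. Then the cone $P=0$ is minimal involutive, and every element of
$A_n(\C)$ with principal symbol $P$ generates a maximal left ideal.
\end{cor}

The bound on the degree is sharp, since every quadratic form on $\C^{2n}$
vanishes on a Lagrangian subspace. Our argument needs the linear independence of
the exponents over $\Q$, which is not an open condition. We therefore leave one
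question unanswered: do the forms that define minimal involutive cones contain a
nonempty Zariski open set?

\end{document}
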